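\documentclass[aps,prl,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Hole motion selects complex orbitals: exact results for doped Mott insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doped holes were conjectured to produce a ferro-orbital ordering of complex $e_g$ orbitals, but later approximate treatments mostly favoured other states. We prove that complex orbitals win when the orbital-flipping part of the hopping is weak. They are selected by the kinetic energy itself, whatever the form of a sufficiently weak exchange. In a window of small but finite dopings, in the thermodynamic limit, every ground state is asymptotically a Fermi sea of holes in a background of complex orbitals, aligned over arbitrarily many distances between holes. For the full $e_g$ hopping of manganites our result is variational: at low doping a complex-orbital state reaches $-7t/2$ per hole, below all Hartree--Fock states and below the slave-boson orbital liquid.
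\end{abstract}
\pacs{71.10.Fd, 71.70.Ej, 75.25.Dk}
\maketitle

In a Mott insulator with one $e_g$ electron per site the orbitals normally order in an alternating pattern of real combinations of $d_{z^2}$ and $d_{x^2-y^2}$ \cite{KK}. Doped holes destroy this pattern, and what replaces it is an old question, raised above all by the nearly cubic metallic manganites. Khomskii \cite{Kh} proposed a ferro-orbital ordering (FOO) of one of the {\it complex} orbitals
\begin{equation}
|\pm\rangle=\bigl(|z^2\rangle\pm i|x^2-y^2\rangle\bigr)/\sqrt2 ,
\end{equation}
which carry a magnetic octupole moment and cause no distortion. He inferred the FOO from an analogy with Nagaoka ferromagnetism \cite{Nag}. He found the same band edge, $-3t$ per hole, for every choice of the occupied orbital, and concluded that the exchange energy decides for the complex one.

Subsequent work gave this state little support. Mean-field calculations found staggered complex order at higher doping \cite{BK,MN}, and found the uniform complex state to lie above a real one \cite{MN}. Feiner and Ole\'s \cite{FO} introduced a parameter $\gamma$ for the strength of orbital-flipping hopping and stressed that Nagaoka's theorem does not apply at $\gamma\ne0$. With slave bosons they obtained an orbital liquid at all fillings for $\gamma=1$. In infinite dimensions they found FOO near half filling, but with real orbitals \cite{FO2}. The exact results on itinerant ferromagnetism in multiorbital cubic systems \cite{LLW} concern spins and use orbital-conserving hopping. We know of no proof of complex orbital order in the doped $e_g$ model, even for one hole.

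These comparisons miss a correlation between the position of a hole and the orbitals around it. A hopping electron may change its orbital, so a hole gains energy by carrying a cloud of virtual flips. The flip probability, summed over the six bonds, is {\it twice as large} for a complex orbital as for any real one. The degeneracy at $-3t$ is therefore lifted by the kinetic energy alone. Such clouds are familiar from orbital polarons \cite{pol}, and the selection is a form of order by disorder \cite{obd}. Here we show that for small $\gamma$ it can be controlled against all competing states, at a finite density of holes.

We consider spin-polarized electrons without double occupancy on a periodic cubic lattice of $N=L^3$ sites ($L\ge4$ even), with $N_h=xN\ge1$ holes. Let $h_i$ project on an empty site $i$, and let $c^\dagger_{i\alpha}$ fill an empty site with the orbital $\alpha=\pm$. The octupole and quadrupole operators are $\sigma^y=|+\rangle\langle+|-|-\rangle\langle-|$ and $S(z)=z|-\rangle\langle+|+\bar z|+\rangle\langle-|$. Both vanish on an empty site. The Hamiltonian is
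\begin{equation}
{\cal H}=-t^*\sum_{i,e}c^\dagger_{i+e}\bigl[1+\gamma S(\omega_e)\bigr]c_i+\sum_iV_i ,\qquad t^*=t/2>0 .
\label{H}
\end{equation}
Here $e$ runs over the six unit vectors, and $\omega_e=1,\ {\rm e}^{2\pi i/3},\ {\rm e}^{-2\pi i/3}$ along $z,x,y$. The hopping of Ref.~\cite{Kh} corresponds to $\gamma=1$. Each $V_i$ is an arbitrary Hermitian, number-conserving operator acting within distance 2 of $i$, with $\|V_i\|\le J$. This covers superexchange, three-site terms and intersite Jahn--Teller couplings of either sign.

Let $E$ be the ground-state energy and $E_0$ that of the undoped crystal. Averages seen from a hole are written as $\langle O_rO'_s\rangle_h=N_h^{-1}\sum_i\langle h_iO_{i+r}O'_{i+s}\rangle$, with $r,s\neq0$. We put $\Lambda=\ln(1/\gamma)$, $k_F=(6\pi^2x)^{1/3}$ and
\begin{equation}
b=\frac g{1-g},\qquad g=\frac1N\sum_{k\ne0}\frac{(\cos k_x-\cos k_y)^2}{\epsilon_k},\qquad
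\epsilon_k=2\sum_{\nu=x,y,z}(1-\cos k_\nu).
\end{equation}
Since $2|\cos k_x-\cos k_y|\le\epsilon_k\le12$, we have $\frac1{12}\le g\le\frac12$. For $L\to\infty$ the tabulated lattice Green function \cite{GB} gives $b\simeq0.227$. All constants $C$, and those implied by $O(\cdot)$, are independent of $L$, $x$, $\gamma$ and $V_i$. We shall prove three statements.

(A) Let $\gamma>0$ be smaller than a certain absolute constant. Define a length $R$ by
\begin{equation}
R^{-2}=\gamma^4\Lambda^2+x^{2/3}+(J/t^*)^{2/5},
\end{equation}
and suppose $R\ge1/\gamma$. Then $E-E_0=-N_ht^*[6+6b\gamma^2+O(R^{-2})]$, and in every ground state
\begin{equation}
\langle\sigma^y_r\sigma^y_s\rangle_h\ge1-C\,\frac{\gamma^{-2}+|r|^2+|s|^2}{R^2}\qquad(r\ne s).
\label{A}
\end{equation}
Thus for $x\ll\gamma^3$ and $J\ll\gamma^5t$ the holes sit in large regions of almost saturated complex FOO. For one hole and $J=0$ the term $x^{2/3}$ may be omitted. The whole crystal is then ordered if $L\ll1/(\gamma^2\Lambda)$, which is the analogue of Nagaoka's theorem.

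(B) Let $\gamma\to0$ with
\begin{equation}
\gamma^6\Lambda^3\ll x\ll\gamma^{9/2},\qquad J\ll t\,x^{5/3},\qquad N_h\to\infty ,
\label{window}
\end{equation}
where $\ll$ means that the ratio tends to zero. In particular, $L\to\infty$ may be taken first. Let $n_k$ be the electron occupation at momentum $k+Q$, $Q=(\pi,\pi,\pi)$, summed over the orbitals. Then for any ground states and every fixed $K$
\begin{gather}
E-E_0=-N_ht^*\bigl[6+6b\gamma^2-\tfrac35k_F^2+o(k_F^2)\bigr],\label{B1}\\
\frac1{N_h}\Bigl[\sum_{|k|<k_F}n_k+\sum_{k_F\le|k|<Kk_F}|1-n_k|\Bigr]\to0,\label{B2}\\
\frac1N\sum_i\langle\sigma^y_i\sigma^y_{i+r}\rangle\to1\quad\hbox{uniformly for }0<|r|\le K/k_F .\label{B3}
\end{gather}
The last average runs over {\it all} sites, so that the complex FOO fills the crystal.

(C) For $\gamma=1$ and $J=0$ there is a state with orbital polarization $\langle\sigma^y\rangle=1-O(x)$ whose energy per hole is at most $-\frac72t+Ctx^{2/3}$.

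To prove these statements we look at the crystal from one of the holes, treating the other holes as part of its surroundings. This viewpoint, and the Poisson equation used below, are borrowed from the theory of tagged particles \cite{KV}. With a normalized state $\psi$ we associate the unit vector $\Psi$ with components $\Psi_i=N_h^{-1/2}h_i\psi$. It lies in the space of families whose $i$th member has site $i$ empty. An operator $O_r$ acts on the $i$th member as $O_{i+r}$, so $\langle\Psi|O|\Psi\rangle=\langle O\rangle_h$.

Let $X_{ij}$ be the unitary that interchanges the fermion operators of sites $i$ and $j$. It equals 1 if both sites are empty, transfers the electron if there is one, and is {\it minus} the exchange of orbitals if there are two. With $(-1)^r=(-1)^{r_x+r_y+r_z}$, define the unitaries
\begin{equation}
(T_r\Psi)_i=-(-1)^rX_{i,i+r}\Psi_{i+r}.
\end{equation}
Then $T_e^\dagger=T_{-e}$ and $T_eO_rT_e^\dagger=O_{\pi_er}$, where $\pi_er=r+e$ except that $\pi_e(-e)=e$. The kinetic energy per hole, in units of $t^*$, is $\varepsilon=-\sum_e\langle(1-h_e+\gamma W_e)T_e\rangle_h$, where $W_e=S_e(\omega_e)$. Since $h_eT_e\Psi=h_e\Psi$ and $T_e^\dagger W_eT_e=W_{-e}$, this equals
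\begin{equation}
\varepsilon=-6+v-\gamma\langle W\rangle_h+\frac12\sum_e\bigl\langle(T_e-1)^\dagger(1+\gamma W_e)(T_e-1)\bigr\rangle_h ,
\label{eps}
\end{equation}
with $v=\sum_e\langle h_e\rangle_h$ and $W=\sum_eW_e$.

We remove the term $\gamma W$ by completing a square. Write $S[f]=\sum_{r\ne0}S_r(f(r))$. Then $W=S[w]$, where $w(e)=\omega_e$ and $w=0$ elsewhere. We need a solution of
\begin{equation}
({\cal L}f)(r)\equiv\sum_e[f(r)-f(\pi_er)]=w(r),\qquad r\ne0 .
\end{equation}
It is $f=(1+b)\,G*w$, with $G(r)=N^{-1}\sum_{k\ne0}{\rm e}^{ikr}/\epsilon_k$. Indeed, $\sum_e\omega_e=0$ gives $f(0)=0$. Also $g=G(0)+G(2,0,0)-2G(1,1,0)$ gives $f(e)=b\omega_e$. Minus the ordinary lattice Laplacian of $f$ is $(1+b)w$, and ${\cal L}f$ differs from it only by the missing bond to the origin, which subtracts $bw$.

Put $F=S[f]$ and $A_e=F-T_eFT_e^\dagger=S[a_e]$, where $a_e(r)=f(r)-f(\pi_{-e}r)$. Summation by parts yields
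\begin{equation}
\sum_eA_e=W,\quad\sum_ra_e(r)=0,\quad\sum_{e,r}|a_e(r)|^2=12b,\quad\sum_{e,r}a_e(r)^2=2b\sum_e\omega_e^2=0 .
\label{sums}
\end{equation}
Moreover, uniformly in $L$,
\begin{equation}
|a_e(r)|\le C|r|^{-4},\qquad|f(r)|\le C|r|^{-3},
\label{decay}
\end{equation}
so that $\|A_e\|\le C$. To see this, recall that on the infinite lattice $G$ is a sum of smooth homogeneous functions of degrees $-1$ and $-3$, up to $O(|r|^{-5})$ \cite{Duf}. Its third differences are thus $O(|r|^{-4})$. Their periodization obeys the same bound and has the Fourier coefficients of the third differences of our $G$. As $f$ is a combination of second differences, this bounds $a_e$. The bound on $f$ follows by summing along a path from $r$ outwards to a body diagonal, where $f=0$ by symmetry.

Now introduce
\begin{equation}
\rho_e=(T_e-1+\gamma A_e)\Psi,\qquad p^2=\frac12\sum_e\|\rho_e\|^2 .
\end{equation}
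The operator $\sum_eA_eT_e=[F,\sum_eT_e]$ is anti-Hermitian and drops out of $p^2$. Hence (\ref{eps}) becomes
\begin{equation}
\varepsilon=-6+p^2+v-\frac{\gamma^2}2\sum_e\langle A_e^2\rangle_h
+\frac\gamma2\sum_e\bigl\langle(T_e-1)^\dagger W_e(T_e-1)\bigr\rangle_h .
\label{square}
\end{equation}
Fix two perpendicular unit vectors $e_1,e_2$, and let
\begin{equation}
q=1-\langle\sigma^y_{e_1}\sigma^y_{e_2}\rangle_h,\qquad
\Delta=p^2+v+3b\gamma^2q,\qquad\delta=\sqrt\Delta+\gamma^2\Lambda .
\end{equation}
Our central relation, valid for small $\gamma$ in {\it every} state at {\it every} doping, is
\begin{equation}
\varepsilon=-6-6b\gamma^2+\Delta+O(\gamma\Delta+\gamma^2\Lambda\delta).
\label{key}
\end{equation}
The three terms of $\Delta$ are nonnegative. The last is the anisotropy energy: real orbitals have $q=1$ and cost $3b\gamma^2t^*\simeq0.34\gamma^2t$ per hole.

To derive (\ref{key}) we first undress the hole. Let $F'$ be $F$ cut off at $|r|\le1/\gamma$, let $A'_e=F'-T_eF'T_e^\dagger$, and put $\Psi'=(1-\gamma F')\Psi$. By (\ref{decay}), $\|F'\|\le C\Lambda$ and $\|A_e'-A_e\|\le C\gamma$. The identity
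\[
(T_e-1)\Psi'=\rho_e+\gamma(A'_e-A_e)\Psi-\gamma T_eF'T_e^\dagger(T_e-1)\Psi
\]
then gives
\begin{equation}
\|\Psi'-\Psi\|\le C\gamma\Lambda\le C\delta/\gamma,\qquad
\|(T_e-1)\Psi'-\rho_e\|\le C\gamma\Lambda(p+\gamma).
\label{undress}
\end{equation}
So each $T_e$ changes $\Psi'$ by at most $C\delta$, and a product of $n$ of them by at most $Cn\delta$.

Such products are the moves of a sliding puzzle, as in proofs of Nagaoka's theorem \cite{Nag,BSL}. Any two distinct sites $r,s\ne0$ can be brought to $e_1,e_2$ in $C(|r|+|s|)$ moves. Indeed, the hole can avoid two marked sites by bounded detours. It can therefore drag the content of one site to the required place beside the other, at a bounded cost per step, and then take up its own position. Consequently, for a bounded two-site operator $O$, moving it from $r,s$ to $e_1,e_2$ changes $\|O\Psi'\|$ and $\langle O\rangle'\equiv\langle\Psi'|O|\Psi'\rangle$ by at most $C(|r|+|s|)\delta$. We obtain
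\begin{gather}
\|h_r\Psi'\|\le C|r|\delta,\qquad\|(X_{rs}+1)\Psi'\|\le C(|r|+|s|)\delta,\label{sym}\\
\|(1-\sigma^y_r\sigma^y_s)\Psi'\|\le C(\gamma^{-1}+|r|+|s|)\delta .\label{align}
\end{gather}
It suffices to check these bounds at $e_1,e_2$. The first follows from $v\le\delta^2$ and $[h_r,F']=0$. The third follows from $q\le C\delta^2/\gamma^2$ and (\ref{undress}), and it holds for $\Psi$ as well. For the second, take the hole round the plaquette $0,e_1,e_1+e_2,e_2$. Apart from a component of norm $C\delta$, the other three corners are occupied, and the loop permutes their orbitals cyclically with no fermionic sign. For three pseudospins $\frac12$ this permutation equals 1 on the symmetric states and has eigenvalues ${\rm e}^{\pm2\pi i/3}$ on the rest. The nonsymmetric component thus has norm at most $C\delta$.

Alignment of $\sigma^y$ suppresses odd products of quadrupoles. Let $O$ be a product of at most three factors $S$ of unit norm, in which a site $u$ occurs an odd number of times. Choose a unit vector $e$ that does not occur in $O$. Then $O$ anticommutes with $\sigma^y_u\sigma^y_e$, so $2O=\{O,1-\sigma^y_u\sigma^y_e\}$, and (\ref{align}) gives $|\langle O\rangle_h|\le C(\gamma^{-1}+|u|)\delta$. Since $\delta\ge\gamma^2$, we also have
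\begin{equation}
\sum_{r,s}|r|^{-4}|s|^{-4}\min\{1,(|r|+|s|)\delta\}\le C\Lambda\delta .
\label{log}
\end{equation}
It follows that $\langle A_eW_eA_e\rangle_h=O(\delta/\gamma)$, while $\langle F'\rangle_h$ and $\langle\{F',A_e^2\}\rangle_h$ are $O(\Lambda\delta/\gamma)$. On substituting $(T_e-1)\Psi=\rho_e-\gamma A_e\Psi$, the last term of (\ref{square}) is seen to be $O(\gamma\Delta+\gamma^2\delta)$. Furthermore $\langle1\rangle'=1+O(\Lambda\delta)$ and $\langle A_e^2\rangle_h=\langle A_e^2\rangle'+O(\Lambda\delta)$.

In $\langle A_e^2\rangle'$ the diagonal terms are $|a_e(r)|^2\langle1-h_r\rangle'$. We move each term with $r\ne s$ to $e_1,e_2$, with total error $O(\Lambda\delta)$ by (\ref{log}). Using $\sum_{s\ne r}a_e(s)=-a_e(r)$, the other sum rules (\ref{sums}), and (\ref{sym}), we get
\begin{equation}
\sum_e\langle A_e^2\rangle_h=12b\,(1-\langle Y\rangle')+O(\Lambda\delta),
\end{equation}
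where $Y=|{+-}\rangle\langle{-+}|+|{-+}\rangle\langle{+-}|$ acts on $e_1,e_2$. On two occupied sites $Y=-X-\frac12(1+\sigma^y\sigma^y)$. Thus (\ref{undress})--(\ref{align}) give $\langle Y\rangle'=q/2+O(\Lambda\delta)$. Inserting this in (\ref{square}) proves (\ref{key}). For small $\gamma$ it implies
\begin{equation}
0\le\Delta\le2(\varepsilon+6+6b\gamma^2)+C\gamma^4\Lambda^2 .
\label{coercive}
\end{equation}

Next we need trial states. Start from a state with all electrons in $|+\rangle$ and kinetic energy $-6+\bar\epsilon$ per hole. Let $\varphi(r)$ have the cubic symmetry of $w$. We dress a hole at $i$ by applying $1+\gamma\sum_r\varphi(r)(|-\rangle\langle+|)_{i+r}$ and normalizing. For an isolated hole this multiplies the hopping amplitude by a factor $M$, the same in all directions. Orbital-conserving hops shift the cloud, and the others create or remove a flip beside the hole, so that
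\begin{equation}
6M=6+\gamma^2\,\frac{2\,{\rm Re}(\varphi,w)-(\varphi,{\cal L}\varphi)}{1+\gamma^2\|\varphi\|^2}.
\label{M}
\end{equation}
For several holes let $\varphi$ vanish beyond a distance $\ell$. In each configuration we dress only the holes that have no other hole within $2\ell$, which preserves the norm. Let $P$ be the mean fraction of holes having another one within $2\ell+2$. Their hopping amplitudes remain bounded, hence
\begin{equation}
\varepsilon\le-M(6-\bar\epsilon)+CP .
\label{trial}
\end{equation}
The numerator in (\ref{M}) equals $6b-(f-\varphi,{\cal L}(f-\varphi))$. If $\varphi$ is $f$ cut off at $\ell=\gamma^{-1/2}$, the subtracted term is $O(\ell^{-4})$ by (\ref{decay}), and $6M=6+6b\gamma^2+O(\gamma^4)$.

To obtain (A) we use the usual Nagaoka droplets \cite{WA}. Choose $N_h$ disjoint cubes of side $\lfloor R/2\rfloor$, which is possible as $R\le x^{-1/3}$. Fill each with $|+\rangle$ orbitals and one dressed hole, in the lowest standing wave of a central cube of half the side. Outside the cubes keep the reduced state of the undoped ground state. Then $\bar\epsilon\le CR^{-2}$, $P=0$, and the exchange costs at most $CJR^3\le Ct^*R^{-2}$ per hole. This gives the upper bound on $E-E_0$.

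Conversely, in any state we may measure the positions of the holes and fill them. This changes $\langle V_i\rangle$ by at most $CJ$ times the probability of a hole near $i$. Therefore $\sum_i\langle V_i\rangle\ge E_0-CJN_h$. With (\ref{coercive}) this gives the lower bound on $E-E_0$, and $\delta\le C/R$ in every ground state. Then (\ref{align}) yields (\ref{A}), because $1-\sigma^y_r\sigma^y_s$ has eigenvalues $0,1,2$ and is bounded by its square. For one hole and $J=0$ we simply take the band edge, $\bar\epsilon=0$, and $\varphi=f$. This proves (A).

For (B) we dress the free Fermi sea of holes. It has $\bar\epsilon=\frac35k_F^2+o(k_F^2)$ and $\langle h_ih_j\rangle\le x^2$ for $i\neq j$, so $P\le Cx\gamma^{-3/2}$. In the window (\ref{window}), $P$, $\gamma^4\Lambda^2$ and $J/(xt^*)$ are all $o(k_F^2)$. By (\ref{key}), every ground state then has
\begin{equation}
p^2\le\Delta\le\tfrac35k_F^2+o(k_F^2),\qquad\delta\le Ck_F\ll\gamma^{3/2}.
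\label{upper}
\end{equation}
We shall show that the Pauli principle forces equality in the first two bounds, and that equality spreads the holes, with their orbital order, over the whole crystal.

Let $r_0=(1,1,1)$, and let $\Pi_j^\alpha$ project on the orbital $\alpha$ at site $j$. We fill the hole, either with any orbital or with the one found nearby:
\begin{equation}
\chi(i,\alpha)=(-1)^ic^\dagger_{i\alpha}\Psi_i,\qquad
y(i,\alpha)=(-1)^ic^\dagger_{i\alpha}\Pi^\alpha_{i+r_0}\Psi'_i .
\end{equation}
Norms of these vector-valued functions include the sums over $i$ and $\alpha$, and $\|y\|\to1$. We write $y_r(i,\alpha)=y(i+r,\alpha)$, and a hat denotes the unitary Fourier transform in $i$. From $\sum_\alpha\{c_{i\alpha},c^\dagger_{j\alpha}\}=\delta_{ij}(1+h_i)$ we obtain the Pauli bound
\begin{equation}
\|\hat\chi(k)\|^2=(1+x-n_k)/N_h\le(1+x)/N_h .
\label{pauli}
\end{equation}

Expand $y$ in configurations $\xi$ of empty, $+$ and $-$ sites, and let $r=ne$. Suppose that $i$, $i+r_0$, $i+r$ and $i+r+r_0$ all carry $\alpha$ in $\xi$. Then $X_{i,i+r}=-1$ on $\xi$, and
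\begin{equation}
\langle\xi|y(i+r,\alpha)-y(i,\alpha)\rangle=(-1)^i\langle\xi|c^\dagger_{i\alpha}\,((T_r-1)\Psi')_i\rangle .
\label{match}
\end{equation}
The squares of these amplitudes add up to at most $\|(T_r-1)\Psi'\|^2$. All other components of $y$ and $y_r$ have total norm at most $Ck_F(\gamma^{-1}+n)$, by (\ref{align}). Now $n$ unit moves differ from one jump by a cyclic shift of the intervening sites:
\[
T_e^n=(-X_{e,2e}T_e)^{n-1}\,T_e^{1-n}\,T_{ne}.
\]
So $T_{ne}$ is a product of $O(n)$ unitaries, each changing $\Psi'$ by at most $C\delta$, and
\begin{equation}
\|y_{ne}-y\|\le Ck_F(\gamma^{-1}+n).
\label{coarse}
\end{equation}

We need this bound with the sharp constant. Let $m=\lfloor1/\gamma\rfloor$ and $n=lm$, with $nk_F\to\theta>0$, so that $l\to\infty$. We claim that
\begin{equation}
\|y_{ne}-y\|\le n\|\rho_e\|+o(1).
\label{sharp}
\end{equation}
For given $\xi,\alpha$, call the step from $i$ to $i+me$ good if all sites $i+je$ and $i+r_0+je$ with $0\le j\le m$ carry $\alpha$, and bad otherwise. By (\ref{match}) for unit moves and the Schwarz inequality, the squared increments of $y$ over all good steps add up to at most $m^2\|(T_e-1)\Psi'\|^2$. Those over all steps add up to at most $Cm^2k_F^2$, by (\ref{coarse}). The weight $\beta$ of $|y|^2$ at the starting points of bad steps is at most $Cmk_F^2/\gamma^2$, by (\ref{align}). It tends to zero by (\ref{upper}).

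Consider a chain $z_j=\langle\xi|y(i+jme,\alpha)\rangle$, $0\le j\le l$, with increments $D_j=|z_{j+1}-z_j|$. Fix a small $\eta>0$ and put $B=\lceil\eta l\rceil$. If the chain has at most $2B$ bad steps, we add up all the increments. Otherwise we pick the starting point with the least $|z_j|$ among the first $B$ bad steps, and likewise among the last $B$. We bound the difference between these two points by the sum of their moduli, and add the increments outside them. In both cases
\[
|z_l-z_0|\le\Bigl(l\sum_{\rm good}D_j^2\Bigr)^{1/2}+\Bigl(2B\sum_{\rm all}D_j^2\Bigr)^{1/2}
+2\Bigl(\frac1B\sum_{\rm bad}|z_j|^2\Bigr)^{1/2}.
\]
Each step belongs to $l$ chains. Taking the norm over $\xi,\alpha,i$, we find
\[
\|y_{ne}-y\|\le n\|(T_e-1)\Psi'\|+C\sqrt\eta\,nk_F+2\sqrt{\beta/\eta}.
\]
By (\ref{undress}) and (\ref{window}) the first term is $n\|\rho_e\|+o(1)$. Letting $\eta\to0$ last proves (\ref{sharp}).

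We must also compare $y$ with $\chi$. Let ${\cal A}$ be the average of shifts over a cube of side $\theta/k_F$. By (\ref{coarse}), $\|y-{\cal A}y\|\le C\theta+o(1)$. The Fourier multiplier of ${\cal A}$ has modulus below $\frac12$ for $|k|>Ck_F/\theta$, so the weight of $\hat y$ there is at most $C\theta^2+o(1)$. Thus no weight escapes to $|k|\gg k_F$.

Up to $o(1)$ in norm, $\chi-y$ equals $\zeta(i,\alpha)=(-1)^ic^\dagger_{i\alpha}(1-\Pi^\alpha_{i+r_0})\Psi_i'$. In $\zeta(i+r,\alpha)$ the sites $i+r$ and $i+r+r_0$ are never aligned. Hence (\ref{align}) gives $|\langle\zeta|\zeta_r\rangle|\le Ck_F(\gamma^{-1}+|r|)$ for $r\ne0,-r_0$, and $\|{\cal A}\zeta\|^2\le C\theta+o(1)$. For fixed $K$ and small $\theta$ the multiplier of ${\cal A}$ exceeds $\frac12$ in modulus on $|k|<Kk_F$. As $\theta$ is arbitrary, $\hat\chi-\hat y$ tends to zero in norm on every such ball.

Consequently the weights $\|\hat y(k)\|^2$, as measures in $\kappa=k/k_F$, converge along subsequences to probability measures $\mu$. By (\ref{pauli}) each $\mu$ has density at most $3/4\pi$. Squaring (\ref{sharp}), summing over $e$ and letting $\theta\to0$ with Fatou's lemma, we get along the subsequence
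\begin{equation}
\int\kappa^2\,d\mu\le\liminf\,p^2/k_F^2\le\tfrac35 .
\end{equation}
Among such densities the least second moment is $\frac35$, and only the uniform density on the unit ball attains it (cf.~\cite{LY}). So $\mu$ is this density, and $\Delta/k_F^2\to\frac35$. Now (\ref{key}) gives (\ref{B1}), and (\ref{pauli}) gives (\ref{B2}).

It remains to pass from averages near a hole to bulk averages. Define the wave packets $d^\dagger_{i\alpha}=N_h^{-1/2}\sum_{|k|<k_F}{\rm e}^{-ik\cdot i}c^\dagger_{k+Q,\alpha}$. They have amplitudes $O(\sqrt x)$ on each site and satisfy $\sum_\alpha\{d_{i\alpha},d^\dagger_{i\alpha}\}\ge1-o(1)$. What we have just proved means that
\[
\frac1N\sum_{i,\alpha}\|d_{i\alpha}\psi\|^2\to0,\qquad
\sum_{i,\alpha}\|N^{-1/2}d^\dagger_{i\alpha}\psi-y(i,\alpha)\|^2\to0 .
\]
For $r\neq0$ choose a unit vector $e\ne-r$, and let $\Omega_i$ project on $\sigma^y_{i+e}\sigma^y_{i+e+r}\ne1$. Its commutators with $d_{i\alpha}$ and $d^\dagger_{i\alpha}$ are $O(\sqrt x)$. The bulk probability of misalignment therefore obeys, uniformly in $r$,
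\begin{align}
{\cal P}(r)\equiv\frac1N\sum_i\|\Omega_i\psi\|^2
&\le\frac1N\sum_{i,\alpha}\bigl(\|d^\dagger_{i\alpha}\Omega_i\psi\|^2+\|d_{i\alpha}\Omega_i\psi\|^2\bigr)+o(1)\nonumber\\
&=\sum_{i,\alpha}\|\Omega_i\,y(i,\alpha)\|^2+o(1)\le Ck_F^2|r|^2+o(1),
\end{align}
where the last step is (\ref{align}). Alignment is transitive, so ${\cal P}(r+r')\le{\cal P}(r)+{\cal P}(r')$. Cutting a displacement $|r|\le K/k_F$ into $j$ nearly equal pieces gives ${\cal P}(r)\le CK^2/j+o(1)$ for every fixed $j$. This proves (\ref{B3}) and completes (B).

Finally we turn to the full $e_g$ hopping, $\gamma=1$, with $J=0$. Equations (\ref{M}) and (\ref{trial}) still hold. We have $\|w\|^2=6$ and $(w,{\cal L}w)=30$, so the choice $\varphi=w/6$ gives $6M=7$. Dressing the Fermi sea, for which $\bar\epsilon\le Cx^{2/3}$ and $P\le Cx$, proves (C). The state contains at most $\frac17$ of a flipped orbital per hole.

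This energy may be compared with the earlier ones. A Hartree--Fock state without double occupancy uses one orbital $u_i$ on each site. The numbers $\tau_{ie}=\langle u_i|1+S(\omega_e)|u_i\rangle$ are nonnegative and satisfy $\sum_e\tau_{ie}=6$. The hopping amplitudes are bounded by $t^*(\tau_{ie}\tau_{i+e,e})^{1/2}$, so the Schwarz inequality confines the band to $[-3t,3t]$. No such pattern, real or complex, uniform or not, gets below $-3t$ per hole. The slave-boson energy of the orbital liquid \cite{FO,KR} is the free band energy times $2x/(1+x)$. The free bands have zero mean and mean square $3t^2$, so that energy is at least $-2\sqrt3\,t>-3.47t$ per hole. At small $x$ the dressed complex FOO lies below both.

It also lies below every real FOO dressed in the same way. Take one hole at the band edge in a uniform background $u$, allow one flipped orbital next to it, and put $m_e=\langle u|S(\omega_e)|u\rangle$. The lowest energy $-\lambda t^*$ of these seven states satisfies
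\begin{equation}
\lambda-6=\gamma^2\sum_e\frac{1-m_e^2}{\lambda-1+\gamma m_e}
\le\gamma^2\sum_e\frac{\lambda-1-\gamma m_e}{(\lambda-1)^2}=\frac{6\gamma^2}{\lambda-1}.
\end{equation}
For every $0<\gamma\le1$, equality requires all $m_e=0$, that is, $u=|\pm\rangle$.

These results have definite limits. We have assumed polarized spins and zero temperature. Statements (A) and (B) require small $\gamma$, $x$ and $J$, whereas metallic manganites have $\gamma\simeq1$ and $x\sim0.3$. At $\gamma=1$ we have removed the variational case for the orbital liquid at low doping, but we have not determined the ground state. Also, (\ref{B3}) does not exclude domains of $|+\rangle$ and $|-\rangle$ on scales much larger than the distance between holes.

In summary, holes in an $e_g$ Mott insulator prefer complex orbitals because these allow the most virtual orbital flips. For weak orbital-flipping hopping we have obtained the resulting anisotropy exactly to leading order, and proved that it orders the ground state around every typical hole. In the window (\ref{window}) the holes form a single Fermi sea and the complex FOO occupies the whole crystal. The state proposed in Ref.~\cite{Kh} is thus realized in a microscopic model at finite doping, with no help from the exchange interaction.

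\end{document}
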